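\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\calo}{\mathcal O}
\newcommand{\cale}{\mathcal E}
\newcommand{\m}{\mathfrak m}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
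\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\ $\blacksquare$\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Holomorphic bundles on manifolds\\[3mm] with a global spherical shell}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be a compact complex manifold of dimension at least 3 containing a global spherical shell, and $f$ its contracting germ. When $f$ is invertible, $M$ is a modification of a Hopf manifold, and its coherent sheaves are known to be filtrable. We settle the question for arbitrary $f$. All coherent sheaves on $M$ become filtrable on finite unramified covers if and only if either $df_0$ is not nilpotent, or the strict transform of each hypersurface germ under some iterate of $f$ misses the origin. The same conclusion then holds on all subvarieties of dimension at least 3. The covers can be dispensed with if and only if $M$ is bimeromorphic to a primary Hopf manifold.
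\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The subject of this paper is the class of {\bf Kato manifolds}. These are the compact complex manifolds $M$ which contain a neighbourhood of the unit sphere of $\C^n$ with connected complement (\cite{K}). Such a manifold has $\pi_1(M)=\Z$, and it comes with a contracting germ $f:(\C^n,0)\to(\C^n,0)$. Up to modifications, primary Hopf manifolds are the Kato manifolds for which $f$ is invertible.

A coherent sheaf $F$ on an irreducible complex space is {\bf filtrable} if it has coherent subsheaves $0=F_0\subset\dots\subset F_k=F$ with $\rk F_i/F_{i-1}\leq1$. This property is automatic on projective varieties, and it typically fails on non-algebraic surfaces (\cite{EF}, \cite{BL}). Verbitsky proved that all coherent sheaves on a diagonal Hopf manifold of dimension $n\geq3$ are filtrable (\cite{V2}). For positive elliptic fibrations and for Vaisman manifolds see \cite{V1} and \cite{Go}. The strongest result known to us is due to Ornea and Verbitsky (\cite{OV}): reflexive sheaves are filtrable on every normal subvariety of dimension at least 3 in an arbitrary primary Hopf manifold.

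We remove the assumption that the contraction is invertible, and find exactly how much of the theorem remains true. Denote by $p_m:M_m\to M$ the connected cover of degree $m$. A coherent sheaf on an irreducible subvariety $Y\subset M$ is {\bf virtually filtrable} if, for some $m$, its pullback to an irreducible component of $p_m^{-1}(Y)$ is filtrable.

\begin{definition}\label{tame}
The germ $f$ is {\bf tame} if either $df_0$ is not nilpotent, or for every non-zero holomorphic germ $g$ there is $k$ such that
\[ \{g\circ f^k=0\}\subset f^{-k}(0)\quad\text{as germs at }0. \]
\end{definition}

\begin{theorem}\label{main}
Let $M$ be a Kato manifold, $\dim_\C M\geq3$, and $f$ its germ. The following are equivalent.
\begin{description}
\item[(i)] The germ $f$ is tame.
\item[(ii)] All coherent sheaves on $M$, and on its irreducible subvarieties of dimension at least 3, are virtually filtrable.
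\item[(iii)] All holomorphic bundles of rank at most 4 on $M$ are virtually filtrable.
\end{description}
\end{theorem}

\begin{pf}
See Section \ref{positive} for (i)$\Rightarrow$(ii), and Subsection \ref{wild} for (iii)$\Rightarrow$(i).
\end{pf}

The covers are really needed. In fact, the filtrability theorem for Hopf manifolds has a converse.

\begin{theorem}\label{converse}
Let $M$ be a Kato manifold, $\dim_\C M\geq3$, and $f$ its germ. The following are equivalent.
\begin{description}
\item[(i)] The germ $f$ is invertible.
\item[(ii)] All coherent sheaves on $M$, and on its irreducible subvarieties of dimension at least 3, are filtrable.
\item[(iii)] All holomorphic bundles on $M$ are filtrable.
\item[(iv)] $M$ is bimeromorphic to a primary Hopf manifold.
\end{description}
\end{theorem}

\begin{pf}
See Subsection \ref{cyclic}.
\end{pf}

The implication (i)$\Rightarrow$(ii) of Theorem \ref{converse} is the filtrability theorem of \cite{V2} and \cite{OV}, which we recover as the first case of our argument. Non-invertible germs of both kinds, tame and not tame, exist in every dimension $n\geq3$. For instance, a monomial germ $z\mapsto z^A$, where $A\in GL(n,\Z)$ has positive entries, is tame if and only if the characteristic polynomial of $A$ is irreducible over $\Q$ (Subsection \ref{examples}).

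Here is the plan of the proof. As in \cite{OV}, we extend a sheaf from the shell to the ball. This produces a module with an $f^*$-linear operator, which now has poles along the critical set of $f$ (Section \ref{modules}). In Section \ref{valuations} we construct a valuation which $f$ multiplies by a constant. In dimension 2 such valuations are due to Favre and Jonsson (\cite{FJ}, see also \cite{GR}). For tame $f$, we use the valuation to make a power of the operator triangular (Section \ref{positive}). This step adapts the Newton polygon method for $q$-difference and Mahler equations in one variable (\cite{Sa}, \cite{PR}, \cite{R}). Section \ref{negative} gives three constructions of non-filtrable bundles. Two of them have models on surfaces: deformations of filtrable bundles (\cite{EF}), and direct images of line bundles (\cite{Te}).

\section{Kato manifolds and contracting germs}

\subsection{An introduction to Kato manifolds}

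For the facts on Kato manifolds recalled here, see \cite{K} and \cite[Section 1]{IOP}. Throughout, $B$ is the unit ball in $\C^n$, and $n\geq3$.

\begin{definition}
A {\bf Kato datum} is a pair $(\pi,\sigma)$. Here $\pi:\hat B\to B$ is a proper modification with $\hat B$ smooth, such that the set $P$ of points over which $\pi$ is not an isomorphism is finite. The map $\sigma:B\to\hat B$ is an open holomorphic embedding with relatively compact image.
\end{definition}

The map $f=\pi\circ\sigma$ has a fixed point, which we move to $0$ by an automorphism of $B$. Fix $\rho<1$ with $\overline{f(B)}\cup P\subset\{|z|<\rho\}$. By the Schwarz lemma, $|f(z)|\leq\rho|z|$. Put
\[ \Sigma=\{\rho<|z|<1\},\qquad W=\hat B\setminus\sigma(B\setminus\Sigma). \]
Identifying $\pi^{-1}(z)\in W$ with $\sigma(z)\in W$ for $z\in\Sigma$, we get a Kato manifold $M$. By Kato's theorem, all Kato manifolds arise in this way.

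The cover $M_m$ has a Kato datum $(\pi_m,\sigma_m)$ with $\pi_m\circ\sigma_m=f^m$. It is defined inductively: $\hat B_{m+1}\to\hat B_m$ is the modification which replaces the ball $\sigma_m(B)$ by a copy of $\hat B$, and $\sigma_{m+1}$ is the map $\sigma$ to this copy. The corresponding set $W_m$ is a chain of $m$ copies of $W$. The universal cover of $M$ is an infinite such chain.

\begin{remark}\label{hopf}
A primary Hopf manifold is a Kato manifold with $\hat B=B$. Conversely, if the germ $f$ is invertible, then $f^k\circ\pi$, $k\gg0$, induces a modification from $M$ to the primary Hopf manifold defined by this germ.
\end{remark}

\begin{remark}\label{bimero}
Filtrability passes to subsheaves, quotients, extensions, and pullbacks under generically finite surjections. If $F\to F'$ is an isomorphism at a general point, then $F$ is filtrable if and only if $F'$ is. Applying this to the adjunction maps of a modification, we see that the property ``all coherent sheaves are filtrable'' is a bimeromorphic invariant. In particular, irreducible Moishezon spaces have it.
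\end{remark}

\subsection{The three types of germs}

Let $\calo=\C\{z_1,\dots,z_n\}$, with maximal ideal $\m$ and fraction field $K$. Write $\ord$ for the order of vanishing at $0$, and $\ord_H$ for the order along a {\bf branch} $H$, that is, an irreducible hypersurface germ at $0$. For $x\in K$ put
\[ \phi(x)=x\circ f,\qquad x^{(k)}=x\,\phi(x)\cdots\phi^{k-1}(x). \]
If $J$ is the Jacobian of $f$, then $J^{(k)}$ is the Jacobian of $f^k$. Let $\Delta_k$ be the germ of $\{J^{(k)}=0\}$ at $0$. Denote by $S_0\subset K$ the ring of germs with poles in some $\Delta_k$.

The fibres of $\pi$ are connected, so its critical set is $\pi^{-1}(P)$. Divisors supported there are called {\bf exceptional}. Thus $\{J=0\}=f^{-1}(P)$. If $f$ is not invertible, it follows that $\Delta_k$ is the germ of $f^{-k}(0)$. The inclusion in Definition \ref{tame} persists when $k$ increases, so iterates of tame germs are tame.

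\begin{lemma}\label{types}
Suppose that $f$ is not invertible, and let $h$ be a reduced equation of $\Delta_1$. Then $\phi(\m)\subset h\calo$. Moreover, either $(df_0)^2=0$, or $\ord h=1$ and $\phi(h)=qh$ with $q\in\calo$, $0<|q(0)|<1$.
\end{lemma}

\begin{pf}
The components of $f$ vanish on $\Delta_1$. This gives the first assertion, and also $\phi^2(\m)\subset\phi(h)\calo\subset h\calo$. If $(df_0)^2\neq0$, then $\ord\phi(h)=\ord h=1$. So $q$ is a unit, and $q(0)$ is an eigenvalue of $df_0$.
\end{pf}

We call $f$ {\bf nilpotent} in the first case and {\bf parabolic} in the second. Finally, if $\epsilon$ is a unit of $\calo$ or of $\calo(B)$ with $\epsilon(0)=1$, then
\begin{equation}\label{cobound}
\epsilon=e/\phi^m(e),\qquad\text{where } e=\prod_{k\geq0}\phi^{km}(\epsilon)
\end{equation}
is a unit of the same ring.

\section{Coherent sheaves on Kato manifolds and difference modules}\label{modules}

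\subsection{Extending sheaves to the ball}

\begin{definition}
A coherent sheaf on a complex manifold is a {\bf Hartogs sheaf} of dimension $d\geq3$ if every non-zero local section has $d$-dimensional support, and local sections extend uniquely across analytic sets of dimension at most 1.
\end{definition}

For example, let $Y$ be a subvariety of pure dimension $d\geq3$. The direct image of a reflexive sheaf on the normalization of $Y$ is a Hartogs sheaf.

\begin{theorem}\label{siu}
A Hartogs sheaf on $\Sigma$ extends to a Hartogs sheaf $E_0$ on $B$ of the same dimension. For any coherent sheaf $G$ on $B$, every morphism $G|_\Sigma\to E_0|_\Sigma$ extends uniquely to $B$.
\end{theorem}

\begin{pf}
A coherent sheaf on $\Sigma$ which equals its first absolute gap sheaf extends to such a sheaf on $B$ (\cite{Si}, \cite{ST}). The associated subvarieties of the extension have positive dimension. Hence they meet $\Sigma$, and have dimension $d$. The second assertion is the Hartogs theorem for the sheaf ${\cal H}om(G,E_0)$, which has depth at least 2 (\cite[Chapter I]{BS}).
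\end{pf}

Let $E$ be a Hartogs sheaf on $M$. Extend its restriction to $\Sigma\subset M$ to a sheaf $E_0$ on $B$. Gluing $E_0$ to the pullback of $E$ to $W$, we get a Hartogs sheaf $\hat E$ on $\hat B$ with $\sigma^*\hat E=E_0$. The identification of $\pi_*\hat E$ with $E_0$ over $\Sigma$ extends to a morphism $\iota:\pi_*\hat E\to E_0$. Its kernel and cokernel have compact, hence finite, support. Outside $P$ both sheaves are Hartogs, so $\iota$ is an isomorphism there. Therefore both arrows in
\[ f^*E_0\longleftarrow\sigma^*\pi^*\pi_*\hat E\longrightarrow\sigma^*\hat E=E_0 \]
are isomorphisms outside $\{J=0\}$. On stalks they become isomorphisms once $J$ is inverted.

\begin{definition}
The {\bf difference module} of $E$ is the finitely generated $S_0$-module $\cale=(E_0)_0\otimes_\calo S_0$, together with the $\phi$-linear map $\Phi:\cale\to\cale$ given by $f^*$ and these two arrows.
\end{definition}

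The image of $\Phi$ generates $\cale$. The construction is functorial. For $p_m^*E$ it gives the same $E_0$ and $\cale$, with $\Phi^m$ in place of $\Phi$.

\subsection{Bundles defined by matrices}

\begin{claim}\label{matrices}
{\bf (i)} Let $D_1,\dots,D_r$ be exceptional divisors on $\hat B$, let $u_i$ be meromorphic functions on $B$ with divisors $\sigma^*D_i$, and let $g:B\to GL(r,\C)$ be holomorphic. Put $A=g\cdot\diag(u_1,\dots,u_r)$. Then there is a holomorphic bundle $E_A$ on $M$ with $\cale=S_0^r$ and $\Phi(s)=A\phi(s)$. The $u_i$ may be taken to be powers of $J$.

{\bf (ii)} Every line bundle $L$ on $M$ is obtained in this way from a divisor $D$ and a function $A=c$, called its {\bf multiplier}. Multiplying $c$ by a unit of $\calo(B)$ with value 1 at $0$ does not change the isomorphism class of $L$.

{\bf (iii)} If $p_m^*E_A$ has a subsheaf of rank 1, there is a non-zero morphism $L\to p_m^*E_A$ from a line bundle on $M_m$. It gives a non-zero $s\in\calo(B)^r$ with $\Phi^ms=cs$, where $c$ is the multiplier of $L$.
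\end{claim}

\begin{pf}
For (i), take $\hat E=\bigoplus\calo_{\hat B}(D_i)$. It is trivial on $\pi^{-1}(\Sigma)$, and $A$ is an isomorphism $\sigma^*\hat E\to\calo_B^r$. Use this isomorphism to glue the two ends of $\hat E|_W$. The divisor of $J$ is the pullback of the ramification divisor of $\pi$.

In (ii), the sheaf $L_0$ is reflexive of rank 1, hence trivial. A generator gives a meromorphic section of $\hat L$ whose divisor $D$ is exceptional. Multiplying the generator by a unit $e$ multiplies $c$ by $\phi(e)/e$, so \eqref{cobound} applies.

In (iii), take for $L$ the double dual of the subsheaf, and use functoriality.
\end{pf}

\subsection{Subsheaves defined by eigenvectors}

In this subsection $E\neq0$ is a Hartogs sheaf of dimension $d$ on $M$, and no irreducible component of $\supp E$ is Moishezon. The sheaves $p_k^*E$ satisfy the same assumptions.

\begin{lemma}\label{support}
No component of $\supp\hat E$ lies in $\pi^{-1}(P)$, and no component of $\supp E_0$ lies in $\{J^{(k)}=0\}$ for any $k$. Moreover, $\cale\neq0$.
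\end{lemma}

\begin{pf}
Suppose that $X\subset\pi^{-1}(P)$ is a component of $\supp\hat E$. It is compact, and it is Moishezon by Hironaka's Chow lemma. Let $X_k\subset\hat B_k$ be its strict transform. Then $Y_k=\sigma_k^{-1}(X_k)$ is a union of components of $\supp E_0$. Each of these is mapped to a point by $f^k$, but not by $f^{k-1}$. So different $Y_k$ have no common components.

Since $f(Y_{k+1})\subset Y_k$, and only finitely many components of $\supp E_0$ meet the compact set $\overline{f(B)}$, some $Y_k$ is empty. Then $X_k\subset W_k$, and the image of $X_k$ in $M$ is a Moishezon component of $\supp E$. This contradiction proves the first assertion. Applying it to $p_k^*E$ gives the second.

It follows that $\supp E_0$ is non-empty and is mapped to itself by $f$. Being closed, it contains $0$. By the second assertion, $(E_0)_0$ injects into $\cale$.
\end{pf}

\begin{proposition}\label{spread}
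Suppose that $\Phi s=cs$ for a non-zero $s\in\cale$ and a unit $c$ of $S_0$. Then $E$ has a non-zero coherent subsheaf which is generated by one element at a general point of each component of its support.
\end{proposition}

\begin{pf}
Multiplying $s$ by a unit of $S_0$, we may assume that $s$ is a section of $E_0$ over a small ball $U$ centred at $0$. Call a coherent subsheaf {\it saturated} if the quotient has no non-zero local sections supported in dimension less than $d$. Every coherent subsheaf lies in a smallest saturated one. Two saturated subsheaves coincide if they agree outside an analytic set of dimension less than $d$.

Let $G\subset E_0$ be saturated over an open set $V\subset B$. Let $\hat G\subset\hat E$ be the saturation of the image of $\pi^*\iota^{-1}(G)$ over $\pi^{-1}(V)$, and put $TG=\sigma^*\hat G$. This is a saturated subsheaf of $E_0$ over $f^{-1}(V)$. Outside $\{J=0\}$ it is the image of $f^*G$ under $f^*E_0\cong E_0$.

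Take for $G$ the saturation of $\calo_U\cdot s$. Since $\Phi s=cs$, the sheaves $TG$ and $G$ agree on $U\setminus\{J^{(k)}=0\}$ for some $k$. By Lemma \ref{support}, they agree on $U$. Hence $T^{j+1}G$ extends $T^jG$ for all $j$. For large $j$ we have $f^{-j}(U)=B$, so $G'=T^jG$ is defined on $B$ and satisfies $TG'=G'$.

The sheaf $\hat G'$ restricts to $G'$ on both $\pi^{-1}(\Sigma)$ and $\sigma(\Sigma)$. So $\hat G'|_W$ descends to a subsheaf of $E$. This subsheaf is non-zero, because $\supp G'$ has positive dimension and meets $\Sigma$. By Lemma \ref{support}, near a general point of its support it is the pullback of $\calo_U\cdot s$ under a local biholomorphism.
\end{pf}

\section{Valuations and tame germs}\label{valuations}

\subsection{The eigenvaluation of a nilpotent germ}

In this subsection $f$ is nilpotent. A real valuation $w$ of $K$ is {\bf moderate} if $C^{-1}\ord\leq w\leq C\ord$ on $\calo$ for some $C>0$. Put $v_k=\ord\circ\phi^k$.

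\begin{proposition}\label{eigen}
There is $\lambda>1$ such that $v=\lim\lambda^{-k}v_k$ exists and is a moderate valuation. It satisfies $v\circ\phi=\lambda v$. For every moderate $w$ there is $c_w>0$ such that $\lambda^{-k}w(\phi^kx)\to c_wv(x)$ for all $x\in K^*$.
\end{proposition}

\begin{pf}
We start with an inequality which goes back to Tougeron (\cite{To}):
\begin{equation}\label{tougeron}
v_k(g)\leq(1+\ord J^{(k)})\ord g,\qquad g\in\calo\setminus0.
\end{equation}
By the chain rule and Cramer's rule, $J^{(k)}\phi^k(\partial_ig)$ lies in the ideal generated by the partial derivatives of $\phi^kg$. So $v_k(g)\leq1+\ord J^{(k)}+v_k(\partial_ig)$, and \eqref{tougeron} follows by induction on $\ord g$.

On $\calo$ we have $v_{k+1}\geq v_k$, and $v_{k+2}\geq2v_k$ because $(df_0)^2=0$. Hence $\ord J^{(k+1)}=\sum_{j\leq k}v_j(J)\leq4v_k(J)$. Since $J$ divides a power of $h$, there is $C>1$, independent of $k$ and $g$, such that
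\begin{equation}\label{upper}
v_{k+1}(g)\leq C\,v_k(h)\ord g .
\end{equation}

We now imitate Doeblin's argument for Markov chains. Put $w_k=w\circ\phi^k$. Let $[a_k,b_k]$ be the smallest closed interval containing all ratios $w_k(g)/v_k(g)$, $g\in\m\setminus0$, and let $r_k=w_k(h)/v_k(h)$. The function $\omega=w_k-a_kv_k$ is non-negative on $\calo\setminus0$ and takes products to sums. By Lemma \ref{types}, $h^{\ord g}$ divides $\phi(g)$. Together with \eqref{upper}, this gives
\[ w_{k+1}(g)-a_kv_{k+1}(g)=\omega(\phi g)\geq\omega(h)\ord g\geq\frac{r_k-a_k}{C}\,v_{k+1}(g). \]
So $a_{k+1}\geq a_k+(r_k-a_k)/C$. In the same way, $b_{k+1}\leq b_k-(b_k-r_k)/C$. The intervals are therefore nested, and their lengths are $O(\theta^k)$ with $\theta=1-1/C$. They shrink to a point $c_w\geq a_0>0$.

Apply this to $w=v_1$, which is moderate by \eqref{tougeron}, and put $\lambda=c_{v_1}$. Then $v_{k+1}/v_k=\lambda+O(\theta^k)$ uniformly on $\m\setminus0$, and $\lambda^2\geq2$. Hence $\lambda^{-k}v_k$ converges to a moderate valuation. The other assertions follow.
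\end{pf}

\begin{remark}\label{divisorial}
If $H$ is a branch of $\Delta_j$, then $\ord\leq\ord_H\circ\phi^j\leq v_j$ on $\calo$. So $\ord_H\circ\phi^j$ is moderate.
\end{remark}

\begin{remark}\label{algebraic}
Suppose that the sequence $\Delta_k$ stabilizes. Then $\Gamma_0=v(S_0^*)$ is a non-zero finitely generated subgroup of $\R$, and $\lambda\Gamma_0\subset\Gamma_0$. Hence $\lambda$ is an algebraic integer.
\end{remark}

For $x,y\in K^*$ we write $x\approx y$ if $v(x-y)>v(x)$. This equivalence relation is compatible with products and with $\phi$.

\begin{proposition}\label{criterion}
If the sequence $\Delta_k$ stabilizes and the residue field of $v$ is $\C$, then $f$ is tame.
\end{proposition}

\begin{pf}
We first show that $v(g)\in\Q(\lambda)$ for every $g\in\calo\setminus0$. Let $\mu=\sum\mu_iT^i\in\Z[T]$ be the minimal polynomial of $\lambda$, and put $b=\prod\phi^i(g)^{\mu_i}$. Then $v(b)=0$, so $v(b-t)>0$ for some $t\in\C^*$. For large $k$ we get $v_k(b-t)>0$, whence
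\[ \sum\mu_iv_{k+i}(g)=v_k(b)=0. \]
Write $\mu=(T-\lambda)\sum\gamma_iT^i$. For large $k$, the number $\lambda^{-k}\sum\gamma_iv_{k+i}(g)\in\Q(\lambda)$ is then independent of $k$. Its limit is $\mu'(\lambda)v(g)$, so $v(g)\in\Q(\lambda)$.

In particular, $v(h)$ is a non-zero element of $\Q(\lambda)$. Hence $v(g^N)=v(u)$ for some $N\geq1$ and some Laurent monomial $u$ in the $\phi^i(h)$. Write $g^N/u=t+x$, with $t\in\C^*$, $x\in S_0$ and $v(x)>0$. By Proposition \ref{eigen} and Remark \ref{divisorial}, for large $k$ the germ $\phi^kx$ has positive order along each of the finitely many branches of $\bigcup\Delta_j$. It has no other poles, so it lies in $\m$. Therefore $\phi^k(g^N)/\phi^k(u)$ is a unit of $\calo$, and $\{\phi^kg=0\}\subset\Delta_k$ for large $k$.
\end{pf}

\subsection{The local ring of a tame germ}

For a germ of any type, consider the direct limits
\[ R=\varinjlim(\calo,\phi)\ \subset\ S=\varinjlim(S_0,\phi). \]
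The map $\phi$ is an automorphism of both rings. The ring $R$ is local with residue field $\C$; denote its maximal ideal by $\m_R$. These rings do not change when $f$ is replaced by an iterate. By a {\bf semivaluation} we mean a valuation which may take the value $+\infty$ on non-zero elements.

\begin{proposition}\label{local}
Let $f$ be tame. There are a semivaluation $v:S\to\R\cup\{\infty\}$ and a number $\lambda\geq1$ such that $v\circ\phi=\lambda v$ and
\[ R=\{v\geq0\},\qquad\m_R=\{v>0\},\qquad S^*=\{v<\infty\}. \]
In particular, $S$ is local. If $f$ is parabolic, the group $\Gamma=v(S^*)$ is $\Z$. If $f$ is nilpotent, then $\lambda>1$, the group $\Gamma$ is dense in $\R$, and the sequence $\Delta_k$ stabilizes. In both of these cases $\phi$ has infinite order on the residue field of $S$.
\end{proposition}

\begin{pf}
If $f$ is invertible, then $S=R=\calo$. Put $v=0$ on units, $v=\infty$ on $\m$, and $\lambda=1$.

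If $f$ is parabolic, then $S_0=\calo[1/h]$. Write a non-zero $x\in S_0$ as $h^jg$, with $g\in\calo$ prime to $h$. By Lemma \ref{types}, $\ord_{\Delta_1}(\phi x)\geq j$, with equality if and only if $g$ is a unit. Put $v(x)=\lim\ord_{\Delta_1}(\phi^kx)$ and $\lambda=1$. If $v(x)$ is finite, then $\phi^kx\in h^{v(x)}\calo^*$ for large $k$. Otherwise $\phi^kx\in\m$ for large $k$. This gives the three equalities. Also $\phi^k(h)-h\in h\calo^*\subset S^*$ for all $k\geq1$, because $|q(0)|<1$.

Let $f$ be nilpotent. By tameness, $\Delta_{k+1}=\{\phi^kh=0\}\subset\Delta_k$ for large $k$. Moreover, every $x\in K^*$ satisfies $\phi^kx\in S_0^*$ for large $k$. So $S$ is the field $\varinjlim(K,\phi)$. The valuation $v$ of Proposition \ref{eigen} extends to it, with $v\circ\phi=\lambda v$. This implies the assertions on $\Gamma$ and on the order of $\phi$.

Since $v$ is positive on $\m_R$ and vanishes on $R^*$, it remains to show that $x\in R$ or $x^{-1}\in R$ for each $x\in K^*$. Otherwise, for every $k$ we can write $\phi^kx=g_k/g_k'$ with coprime $g_k,g_k'\in\m$. For $t\in\C$ outside a countable set, no $g_k-tg_k'$ vanishes on a branch of $\bigcup\Delta_j$. Then $\phi^k(x-t)\notin S_0^*$ for all $k$, a contradiction.
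\end{pf}

\subsection{Examples}\label{examples}

Let $f$ be a birational self-map of $\C^n$ which is regular at $0$ and has $0$ as an attracting fixed point. Suppose that $\{J=0\}=f^{-1}(0)$ in a Zariski neighbourhood $U$ of $0$. Then $f$ is the germ of a Kato manifold. Indeed, $f$ embeds $U\setminus f^{-1}(0)$ in $\C^n\setminus0$. Gluing $U$ to $\C^n\setminus0$ by this embedding gives a smooth separated variety over $\C^n$. By the theorems of Nagata and Hironaka, it is open in a smooth variety proper over $\C^n$. Restricting to a small ball for a suitable Hermitian norm, we get a Kato datum.

\begin{example}
The germ $(qz_1,z_1z_2,\dots,z_1z_n)$, $0<|q|<1$, is parabolic, hence tame.
\end{example}

\begin{example}
Let $f(z)=z^A$, where $A\in GL(n,\Z)$ has positive entries. Manifolds with these germs are studied in \cite{IOPR}. The $\Delta_k$ are all equal to $\{z_1\cdots z_n=0\}$, and $v$ is the monomial valuation whose weights form a Perron--Frobenius eigenvector of $A$. These weights span a $\Q$-vector space of dimension $[\Q(\lambda):\Q]$.

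If the characteristic polynomial of $A$ is irreducible, the weights are linearly independent over $\Q$. Then the residue field of $v$ is $\C$, and $f$ is tame by Proposition \ref{criterion}. Otherwise some Laurent monomial has non-constant residue, and $f$ is not tame by Proposition \ref{local}.
\end{example}

\begin{example}
Consider the automorphism $(x_1,\dots,x_n)\mapsto(x_2,\dots,x_n,x_n^2-x_1)$ in the coordinates $z_i=x_i/x_n$ ($i<n$), $z_n=1/x_n$. It defines a nilpotent germ with $\Delta_k=\{z_n=0\}$ and $\lambda=2$. The polynomials $x_k=\phi^{k-n}(x_n)$, $k\in\Z$, satisfy $x_k^2=x_{k+1}+x_{k+1-n}$. So the square-free monomials in the $x_k$ span $\C[x_1,\dots,x_n]$. These monomials have distinct values, because $v(x_k)=2^kv(x_0)\neq0$. Every germ is equivalent under $\approx$ to a Taylor polynomial, so the residue field of $v$ is $\C$. Thus this germ is tame.
\end{example}

\section{Filtrable sheaves on Kato manifolds}\label{positive}

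\subsection{Triangular form of difference modules}

\begin{theorem}\label{triangular}
Let $f$ be tame, $A\in GL(r,S)$, and $\Phi(x)=A\phi(x)$. Then, for some $m\geq1$, the matrix of $\Phi^m$ is upper triangular in some basis of $S^r$. If $f$ is invertible, one can take $m=1$.
\end{theorem}

\begin{pf}
It suffices to find $m$ and a vector $s$, which is part of a basis of $S^r$, with $\Phi^ms\in S^*s$. We can then use induction on $r$, applied to $S^r/Ss$ and $f^m$.

By Proposition \ref{lattice} below, after a change of basis some map $u^{-1}\Phi^m$, $u\in S^*$, has a matrix $C$ with entries in $R$ which is not nilpotent modulo $\m_R$. We need to solve the equation $C\phi^m(s)=\alpha s$ with $\alpha\in\C^*$ and $s\in R^r$ non-zero modulo $\m_R$. Applying a power of $\phi$ to this equation, we may assume that $C$ has entries in $\calo$.

Let $\alpha$ be an eigenvalue of $C(0)$ of maximal modulus, with eigenvector $s_0$. Dividing $C$ by $\alpha$, assume that $\alpha=1$. Choose a norm on $\C^r$, and a ball centred at $0$ on which $\|C(z)\|\leq\rho^{-1/2}$. Put
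\[ s_k(z)=C(z)\,C(f^mz)\cdots C(f^{(k-1)m}z)\,s_0. \]
Since $C(f^{km}z)s_0-s_0=O(\rho^k)$, we have $s_{k+1}-s_k=O(\rho^{k/2})$. The limit $s$ is holomorphic, $s(0)=s_0$, and $C\phi^m(s)=s$.
\end{pf}

\begin{proposition}\label{lattice}
Under the assumptions of Theorem \ref{triangular}, there are $m\geq1$, $u\in S^*$, and an $R$-submodule $\Lambda\subset S^r$ spanned by a basis of $S^r$, such that $\Psi=u^{-1}\Phi^m$ preserves $\Lambda$ and is not nilpotent on $\Lambda/\m_R\Lambda$. If $f$ is invertible, one can take $m=1$.
\end{proposition}

\begin{pf}
If $f$ is invertible, take $\Psi=\Phi$ and $\Lambda=S^r$. Assume that it is not.

\smallskip
{\bf Step 1: a cyclic vector.} We recall the standard argument, working over the residue field $\kappa$ of $S$. Choose $e\in\kappa^r$ for which the span of all $\Phi^ie$, $i\geq0$, has the largest dimension $l$. Then $y\wedge\Phi y\wedge\dots\wedge\Phi^ly=0$ for all $y$. Substitute $y=e+txe'$, with $t\in\C$, $x\in\kappa$, $e'\in\kappa^r$, and take the coefficient of $t$. It is a linear combination of $x,\phi(x),\dots,\phi^l(x)$ which vanishes for all $x$. The automorphisms $\phi^i$ of $\kappa$ are distinct, hence linearly independent. So $e\wedge\dots\wedge\Phi^{l-1}e\wedge\Phi^le'=0$ for all $e'$. As $\Phi$ is bijective, $l=r$.

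Lift $e$ to $S^r$, and put $e_k=\Phi^ke$ for $k\geq0$. Then $e_0,\dots,e_{r-1}$ is a basis of $S^r$, and
\begin{equation}\label{relation}
e_r=\sum_{i<r}a_ie_i,\qquad a_0\in S^*.
\end{equation}

{\bf Step 2: a norm.} Put $[k]=1+\lambda+\dots+\lambda^{k-1}$, $[0]=0$, and
\[ \beta=\min_{i<r}\frac{v(a_i)}{[r]-[i]},\qquad\nu_k=\beta[k],\qquad
\nu\Big(\sum_{i<r}x_ie_i\Big)=\min_{i<r}\big(v(x_i)+\nu_i\big). \]
Then $\nu_{i+k}=\lambda^k\nu_i+\nu_k$. By the choice of $\beta$, we have $\nu(e_r)=\nu_r$. Hence
\begin{equation}\label{growth}
\nu(\Phi x)\geq\lambda\nu(x)+\beta\qquad\text{for all }x\in S^r.
\end{equation}
Let $j<r$ be the smallest index with $v(a_j)+\nu_j=\nu_r$.

We claim that $\nu(e_k)=\nu_k$ for all $k$. By \eqref{growth}, $\nu(e_k)\geq\nu_k$, and once this inequality is strict it stays strict. Suppose that $l\geq r$ is the last index with equality, and put $k=l-j$. Applying $\Phi^k$ to \eqref{relation} gives $e_{r+k}=\sum\phi^k(a_i)e_{i+k}$. The value of $\nu$ on the $i$-th term is at least
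\[ \lambda^k(v(a_i)+\nu_i)+\nu_k\geq\nu_{r+k}. \]
It exceeds $\nu_{r+k}$ for $i<j$ by the choice of $j$, and for $i>j$ by the choice of $l$. It equals $\nu_{r+k}$ for $i=j$. So $\nu(e_{r+k})=\nu_{r+k}$, although $r+k>l$. This proves the claim.

Put $m=r-j$ and $u=\phi^{-j}(a_j)$. Then $v(u)=\lambda^{-j}(\nu_r-\nu_j)=\nu_m$, so $u\in S^*$. By \eqref{growth} and the claim, $\Psi=u^{-1}\Phi^m$ satisfies
\begin{equation}\label{psi}
\nu(\Psi x)\geq\lambda^m\nu(x),\qquad\nu(\Psi^ke_0)=0\quad\text{for all }k\geq0.
\end{equation}

{\bf Step 3: the module $\Lambda$.} It suffices to find a $\Psi$-invariant module $\Lambda=\bigoplus_{i<r}Ru_ie_i$, $u_i\in S^*$, with $e_0\in\Lambda\subset\{\nu\geq0\}$. Indeed, $\nu$ is then positive on $\m_R\Lambda$, so $\Psi^ke_0\notin\m_R\Lambda$ by \eqref{psi}.

If $\Gamma=\Z$, take $\Lambda=\{\nu\geq0\}$. Otherwise $\Gamma$ is dense and $\lambda>1$. Let $I$ be the set of $i<r$ with $\nu_i\in\Gamma$; it contains $0$. For $i\in I$ fix $u_i$ with $\nu(u_ie_i)=0$. Given $\epsilon>0$, choose the other $u_i$ so that $\epsilon\leq\nu(u_ie_i)\leq\lambda\epsilon$. Then $\Lambda\supset\{\nu\geq\lambda\epsilon\}$, so $\Psi(u_ie_i)\in\Lambda$ for $i\notin I$.

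If $x=\sum x_ie_i$ is a fixed vector with $\nu(x)\geq0$, then $v(x_i)+\nu_i>0$ for $i\notin I$. Hence $x\in\Lambda$ when $\epsilon$ is small. Apply this to the vectors $\Psi(u_ie_i)$, $i\in I$, which do not depend on $\epsilon$. For small $\epsilon$ we get $\Psi(\Lambda)\subset\Lambda$.
\end{pf}

\subsection{Sheaves on subvarieties}

\begin{theorem}\label{sufficient}
Let $f$ be tame, and let $Y\subset M$ be an irreducible subvariety of dimension at least 3, possibly $M$ itself. Then every coherent sheaf $F$ on $Y$ is virtually filtrable. If $f$ is invertible, $F$ is filtrable.
\end{theorem}

\begin{pf}
We use induction on $\rk F$, for all $M$ and $Y$ at once. By Remark \ref{bimero}, we may assume that $\rk F\geq2$ and that $Y$ is not Moishezon. Pull $F$ back to the normalization of $Y$, take the double dual, and let $E$ be its direct image on $M$. Then $E$ is a Hartogs sheaf, and $F\to E$ is an isomorphism at a general point of $Y$. By Lemma \ref{support}, $\cale\neq0$.

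Consider $\cale_\infty=\varinjlim(\cale,\Phi)$. Since $\Phi$ takes generating sets of $\cale$ to generating sets, $\cale_\infty$ is a non-zero finitely generated $S$-module. The map $\Phi$ is bijective on it. Choose a minimal set of generators, which gives a surjection $S^r\to\cale_\infty$. Lift $\Phi$ to a map $x\mapsto A\phi(x)$ on $S^r$. As $S$ is local and the set of generators is minimal, $A$ is invertible.

Apply Theorem \ref{triangular}, and take the first vector of the resulting basis whose image $s\in\cale_\infty$ is non-zero. Then $\Phi^ms=cs$ with $c\in S^*$. Replacing $s$ by $\Phi^ks$ for large $k$, we may assume that $s\in\cale$, that $c\in S_0^*$, and that the equation holds in $\cale$.

Now apply Proposition \ref{spread} to $p_m^*E$. It shows that the pullback of $F$ to some component $Y'$ of $p_m^{-1}(Y)$ has a subsheaf of rank 1. The quotient is virtually filtrable by the induction hypothesis for $Y'\subset M_m$. Hence so is $F$. If $f$ is invertible, then $m=1$ at every step.
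\end{pf}

\section{Non-filtrable bundles on Kato manifolds}\label{negative}

\subsection{Germs which are not tame}\label{wild}

Suppose that $f$ is not tame. Then it is nilpotent, and we use the valuation $v$ of Proposition \ref{eigen}. Let
\[ \Gr=\bigoplus_\gamma\Gr_\gamma,\qquad
\Gr_\gamma=\{g\in\calo:\ v(g)\geq\gamma\}/\{g\in\calo:\ v(g)>\gamma\}, \]
and let $\bar g\in\Gr_{v(g)}$ be the class of $g\neq0$. The ring $\Gr$ is a domain, and $\phi$ induces an injective $\C$-linear endomorphism of it. Since $v$ is moderate, the ideals $\{v>\gamma\}$ have finite codimension in $\calo$. Hence each $\Gr_\gamma$ is finite-dimensional, and $v(K^*)$ is countable.

By Proposition \ref{criterion}, one of the next two propositions applies.

\begin{proposition}\label{first}
If the residue field of $v$ is larger than $\C$, then $M$ has a holomorphic bundle of rank 2 which is not virtually filtrable.
\end{proposition}

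\begin{pf}
There are $a_0,a_1\in\calo$ with $v(a_0)=v(a_1)$ such that $\bar a_0,\bar a_1$ are linearly independent. Truncating, we may take them to be polynomials. Fix $N$ with $v(J^N)>(1+\lambda)v(a_0)$. For $t\in\C$ put $a=a_0+ta_1$, and let $E(t)$ be the bundle given by Claim \ref{matrices} for
\[ A=\begin{pmatrix}a&-1\\1&0\end{pmatrix}\begin{pmatrix}1&0\\0&J^N\end{pmatrix}. \]

Suppose that $E(t)$ is virtually filtrable, and let $\Phi^ms=cs$ as in Claim \ref{matrices} (iii). Write $\Phi^ks=(\xi_k,\eta_k)$ and $y_k=\xi_k/\eta_k\in\PP^1(K)$, with the convention $v(\infty)=-\infty$. The sequence $y_k$ is periodic, and
\[ \eta_{k+1}=\phi(\xi_k),\qquad y_{k+1}=a-J^N/\phi(y_k). \]
If $v(y_k)\leq v(a)$, then $y_{k+1}\approx a$. So there are two possibilities. Either $y_k\approx a$ for all $k$, and then $\xi_{k+1}\approx a\phi(\xi_k)$. Or $v(y_k)>v(a)$ for all $k$, and then $J^N\phi(\eta_k)=(a-y_{k+1})\eta_{k+1}\approx a\eta_{k+1}$. After $m$ steps we obtain, respectively,
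\begin{equation}\label{two}
a^{(m)}\phi^m(\xi_0)\approx c\,\xi_0\qquad\text{or}\qquad
a^{(m)}c\,\eta_0\approx(J^{(m)})^N\phi^m(\eta_0).
\end{equation}

Suppose that this happens for every $t$. The divisor of the germ $c$ is supported on $\Delta_m$, so it has only countably many possible values. Hence infinitely many $t$ share the same $m$, the same divisor of $c$, the same alternative in \eqref{two}, and the same value $\gamma$ of $v(\xi_0)$, respectively $v(\eta_0)$.

Consider the first alternative, and clear the denominator of $c$. We get fixed non-zero homogeneous $b,b'\in\Gr$ such that, for infinitely many $t$, the elements
\begin{equation}\label{prop}
b\,\phi^m(X)\prod_{i<m}\phi^i(\bar a_0+t\bar a_1)\qquad\text{and}\qquad b'X
\end{equation}
are proportional for some non-zero $X\in\Gr_\gamma$. Since $\Gr$ is a domain, these two expressions define morphisms from $\PP^1\times\PP(\Gr_\gamma)$ to a projective space. Their bidegrees are $(m,1)$ and $(0,1)$. The locus where they agree is closed and maps onto $\PP^1$. It therefore contains a complete curve which maps onto $\PP^1$. On this curve the two morphisms have different degrees, a contradiction.

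In the second alternative, $X$ and $\phi^m(X)$ change places in \eqref{prop}, and the argument is the same.
\end{pf}

\begin{proposition}\label{second}
If the residue field of $v$ is $\C$ and the sequence $\Delta_k$ does not stabilize, then $M_2$ has a holomorphic bundle of rank 2 which is not virtually filtrable.
\end{proposition}

\begin{pf}
{\bf Step 1: two chains of branches.} Say that a branch has level $j\geq0$ if it lies in $\Delta_{j+1}$ but not in $\Delta_j$, where $\Delta_0=\emptyset$. Let $H$ have level $j\geq1$. Then $f$ is a local biholomorphism at general points of $H$. It maps $H$ into a unique branch $H'$ of level $j-1$, and $\ord_H\circ\phi=\ord_{H'}$. Each level is finite, and the levels are unbounded. By K\"onig's lemma, there are branches $H_j$ of level $j$, for all $j\geq0$, with $\ord_{H_{j+1}}\circ\phi=\ord_{H_j}$.

The sets $\sigma_2(H_0)$ and $\sigma_2(H_1)$ lie in prime exceptional divisors $D_0,D_1$ of $\pi_2$. These are distinct, because $\hat B_2\to\hat B$ contracts $D_0$ but not $D_1$. Let $u_i\in\calo(B)$ be an equation of $\sigma_2^*D_i$.

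From now on replace $M,f,\phi,\lambda$ by $M_2,f^2,\phi^2,\lambda^2$. This does not change $v$, and now $\ord_{H_{j+2}}\circ\phi=\ord_{H_j}$. By Dirichlet's approximation theorem, there are integers $n_0,n_1>\ord\phi(z_1)$ such that
\[ u=u_1^{n_1}/u_0^{n_0},\qquad\delta=v(u)/(\lambda-1) \]
satisfy $|\delta|<v(z_1)$. The order of $u$ is $-n_0$ along $H_0$, $n_1$ along $H_1$, and $0$ along $H_j$ for $j\geq2$.

\smallskip
{\bf Step 2: a linear equation.} We claim that for all $\alpha\in\C^*$ outside a countable set,
\begin{description}
\item[(a)] $x\not\approx\alpha^mu^{(m)}\phi^m(x)$ for all $x\in K^*$ and $m\geq1$;
\item[(b)] neither of the equations $x=z_1+(\alpha u)^{\pm1}\phi(x)$ has a solution in $K$.
\end{description}
Since the residue field is $\C$, the $\approx$-class of $\phi^m(x)/x$ depends only on $m$ and $v(x)$. So there are only countably many such classes, and (a) follows.

Assume (a), and let $x=z_1+\alpha u\phi(x)$. The other equation is treated in the same way, with $H_1$ in place of $H_0$. If $x$ had a pole along $H_0$, it would have poles along $H_2,H_4,\dots$, which is impossible. So $u\phi(x)$ has no pole along $H_0$. For the moderate valuation $w=\ord_{H_0}\circ\phi$, this means that
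\begin{equation}\label{large}
w(x)\geq n_0>w(z_1).
\end{equation}

By (a), $v(x)\geq v(z_1)>-\delta$. For any $y\in K^*$ with $v(y)>-\delta$, Proposition \ref{eigen} gives
\[ \lambda^{-k}w(u^{(k)}\phi^ky)\longrightarrow c_w(\delta+v(y))>0. \]
Apply this to $y=x$ and $y=z_1$, and iterate the equation. We find that $x=\sum_{k\geq0}\alpha^ku^{(k)}\phi^k(z_1)$ in the $w$-adic topology. In the $\C$-vector space $K/\{w>w(z_1)\}$ this series is a polynomial in $\alpha$ with non-zero constant term. By \eqref{large}, $\alpha$ is a root of it. This excludes only finitely many $\alpha$, and (b) is proven. Fix $\alpha$ satisfying (a) and (b).

\smallskip
{\bf Step 3: a family of bundles.} Let $E(t)$, $t\in\C$, be the holomorphic family of bundles given by
\[ A_t=g_t\begin{pmatrix}\alpha u&0\\0&1\end{pmatrix},\qquad
g_t=\exp\begin{pmatrix}0&tz_1\\tz_1&0\end{pmatrix}, \]
and let $\Phi_t=A_t\phi$. Suppose that all $E(t)$ are virtually filtrable. For each $t$ take $m$, $L$, $c$ and $s=(\xi,\eta)$ as in Claim \ref{matrices} (iii).

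Put $\nu(\xi,\eta)=\min(v(\xi)+\delta,v(\eta))$. Then $\nu\circ\Phi_0=\lambda\nu$. Since $|\delta|<v(z_1)$, the operator $g_t-1$ strictly increases $\nu$ on non-zero vectors. Hence $\nu(\Phi_t^ms-\Phi_0^ms)>\nu(\Phi_0^ms)$. Looking at a coordinate where the minimum in $\nu(s)$ is attained, we get
\[ c\approx\alpha^mu^{(m)}\phi^m(\xi)/\xi\qquad\text{or}\qquad c\approx\phi^m(\eta)/\eta . \]
So the $\approx$-class of $c$ lies in a countable set independent of $t$. By Claim \ref{matrices} (ii), $L$ is determined by this class and an exceptional divisor. Therefore the same $m$ and $L$ occur for uncountably many $t$. Fix these, and a multiplier $c$ of $L$.

By Grauert's direct image and base change theorems, there is a non-zero holomorphic family of morphisms $L\to p_m^*E(t)$ for $t$ near $0$. Dividing by a power of $t$, we may assume that it is non-zero at $t=0$. Restrict it to $\Sigma$, and extend to $B$ by the Hartogs theorem. We obtain a vector $s_t$, holomorphic in $(t,z)$, with $\Phi_t^ms_t=cs_t$ and $s_0\neq0$.

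\smallskip
{\bf Step 4: the first order term.} Write $s_0=(\xi,\eta)$. If both coordinates were non-zero, $x=\xi/\eta$ would contradict (a). Suppose that $\xi=0$. The ratio of the first coordinate of $\Phi_t^ks_t$ to the second is then an element $tx_k+O(t^2)$ of $K[[t]]$. The sequence $x_k$ has period $m$, and
\[ x_{k+1}=z_1+\alpha u\,\phi(x_k). \]
Its average $x$ over a period satisfies $x=z_1+\alpha u\phi(x)$, contradicting (b). If $\eta=0$, the inverse ratio gives a solution of the other equation in (b).
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
The implication (i)$\Rightarrow$(ii) is Theorem \ref{sufficient}, and (ii)$\Rightarrow$(iii) is trivial. Suppose that $f$ is not tame. If Proposition \ref{first} applies, (iii) fails. Otherwise, let $E$ be the bundle of Proposition \ref{second}. The bundle $p_{2*}E$ has rank 4, and $E$ is a direct summand of its pullback to $M_2$. So $p_{2*}E$ is not virtually filtrable.
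\end{pf}

\subsection{Tame germs which are not invertible}\label{cyclic}

\begin{lemma}\label{periodic}
For all but finitely many primes $\ell$, every $x\in K$ with $\phi^\ell x=x$ satisfies $\phi x=x$.
\end{lemma}

\begin{pf}
The germ $x=\phi^{k\ell}x$, $k\gg0$, extends meromorphically to $B$, and $\pi_\ell^*x$ descends to $M_\ell$. If this function comes from $M$, then $\phi x=x$. So it suffices to show that $M$ and $M_\ell$ have the same meromorphic functions.

Take an algebraic reduction of $M$ (\cite[\S3]{U}). It consists of a smooth modification $M'\to M$ and a surjection $M'\to Z$ with connected fibres, where $Z$ is projective and $\C(Z)=\C(M)$. A general fibre $X$ has positive dimension, because a Moishezon manifold cannot have $b_1=1$. The image of $\pi_1(X)$ in $\pi_1(M)=\Z$ is a subgroup $d\Z$ independent of the general $X$.

If $d=0$, the image of $X$ in $M$ lifts to a compact subvariety of some $W_k\subset\hat B_k$. This subvariety has positive dimension, so it lies in the exceptional set of $\pi_k$. But countably many such sets cannot cover an open subset of $M$. Hence $d\neq0$.

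If $\ell$ does not divide $d$, the general fibre of $M'\times_MM_\ell\to Z$ is connected. A meromorphic function on $M_\ell$ is algebraic over $\C(Z)$, so it is constant on general fibres. It is therefore invariant under the deck group.
\end{pf}

\begin{proposition}\label{third}
Let $f$ be tame and not invertible. For all but finitely many primes $\ell$, there is a holomorphic bundle of rank $\ell$ on $M$ with no subsheaf of rank 1.
\end{proposition}

\begin{pf}
By Claim \ref{matrices} (i), there is a bundle whose difference module has a basis $e_0,\dots,e_{\ell-1}$ with
\[ \Phi e_i=e_{i+1}\quad(i<\ell-1),\qquad\Phi e_{\ell-1}=Je_0. \]
A subsheaf of rank 1 gives a non-zero $s\in K^\ell$ with $\Phi s=bs$, $b\in K^*$. All coordinates of $s$ are then non-zero, and we rescale $s$ so that the coefficient of $e_0$ is 1. Comparing the coefficients of $e_0$ in $\Phi^\ell s=b^{(\ell)}s$ gives
\begin{equation}\label{norm}
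J=b^{(\ell)}.
\end{equation}
We show that this is possible for only finitely many $\ell$.

Let $f$ be nilpotent. By Proposition \ref{local} and Remark \ref{algebraic}, $\lambda>1$ is an algebraic integer. Also $\lambda^kv(b)\in\Gamma_0$ for large $k$. Equation \eqref{norm} gives $v(J)=[\ell]\,v(b)$, where $[\ell]=(\lambda^\ell-1)/(\lambda-1)$. So $\lambda^k/[\ell]$ lies in the finitely generated group $v(J)^{-1}\Gamma_0\cap\Q(\lambda)$. Hence $N\lambda^k/[\ell]$ is an algebraic integer, for a positive integer $N$ independent of $\ell$. Thus $\lambda^\ell$ and $1-\lambda^\ell$ are both units in the ring of integers of $\Q(\lambda)$ with $N\lambda(\lambda-1)$ inverted. The unit group of this ring is finitely generated. By the theorem of Siegel, Mahler and Lang (\cite{L}), the equation $x+y=1$ has only finitely many solutions in a finitely generated subgroup of $\C^*$. This leaves finitely many $\ell$.

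Let $f$ be parabolic. Then $\phi(J)/J$ is a unit of $\calo$. By \eqref{cobound} it has the form $\tau^\ell e/\phi^\ell(e)$, with $\tau\in\C^*$ and $e\in\calo^*$. Put $x=\phi(be)/(\tau be)$. Then \eqref{norm} gives $x^{(\ell)}=1$, so $\phi^\ell x=x$. For large $\ell$, Lemma \ref{periodic} gives $\phi x=x$, whence $x^\ell=1$. Thus $\phi(b)/b\in\calo^*$, and $J\in b^\ell\calo^*$. This is impossible when $\ell>\ord J$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{converse}]
The implication (i)$\Rightarrow$(ii) is part of Theorem \ref{sufficient}, and (ii)$\Rightarrow$(iii) is trivial. If (iii) holds, then $f$ is tame by Theorem \ref{main}, and hence invertible by Proposition \ref{third}. Next, (i)$\Rightarrow$(iv) is Remark \ref{hopf}. Finally, primary Hopf manifolds satisfy (i) and hence (ii), so (iv)$\Rightarrow$(iii) follows from Remark \ref{bimero}.
\end{pf}

\end{document}
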